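# Exact exponents of price changes in a limit order driven market model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Both regimes of the distribution of price changes in Maslov's limit order model are derived without any mean-field approximation. Let $J$ be the absolute price change in one trade and $\Delta$ the offset of a new limit order. For a class of offsets that includes Maslov's uniform ones, the probability of $J\le\varepsilon$ is of exact order $\varepsilon^{1/2}$. The small-change exponent, measured as $0.6\pm0.1$, is therefore $1/2$. Under a mild regularity condition, the probability of $J>x$ is of exact order $\mathbb E\min(1,\Delta^2/x^2)$. Offsets with tail exponent $\mu>1$ thus give price changes with tail exponent $\min(\mu,2)$. Both results rest on a sum rule, which also shows that the mean price change equals the mean offset.

## I. Introduction

The power laws seen in financial time series [1] have led physicists to ask how little a model of trading needs in order to produce them. Order-book models suggest that very little is needed. In the model of Bak, Paczuski and Shubik [2], orders diffuse and annihilate. In the model of Maslov [3] they do not even move: each is placed at a random offset from the last price and waits there. Maslov's simulations nevertheless showed two power laws in the density of price changes, $x^{-0.6\pm0.1}$ for small $x$ and $x^{-3\pm0.2}$ for large $x$.

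Slanina [4] treated the model analytically by assuming a uniform density of orders on each side of the price. This gives a tail $x^{-2}$ and no small-change regime. The review [5] reports that assuming a linearly increasing density gives $x^{-3}$ instead. In both cases the shape of the book is an input. The rigorous work known to us concerns a one-sided book, which Simatos [6] and Lakner, Reed and Simatos [7] studied through a branching random walk. We know of no derivation of the small-change exponent.

The role of the offsets is a second open question. Real offsets have power-law tails, with exponent $\mu\simeq1.5$ in London [8] and $\mu\simeq0.6$ in Paris [9]. Simulations of a more elaborate model show that $\mu$ affects the tail of the returns [10,11].

Our aim is to obtain the small-change exponent, and the dependence of the tail on the offsets, from the microscopic rules alone. The results are Eqs. (10), (17) and (26). We borrow from [6] the view of the book as a branching population. The other tools are a discrete form of Tanaka's formula [12] and an iteration over shrinking intervals in the manner of De Giorgi.

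## II. Limit order driven market model

The state consists of the last price $p$, the asks $a_1\le a_2\le\dots$ and the bids $b_1\ge b_2\ge\dots$, with $b_1\le p\le a_1$. Ties are resolved by seniority. At each step one of four events occurs, independently and with probability $1/4$ each:

1. An ask is placed at $p+\Delta$.
2. A bid is placed at $p-\Delta$.
3. A market buy removes $a_1$, which becomes the price.
4. A market sell removes $b_1$, which becomes the price.

The offsets $\Delta>0$ are independent and identically distributed. Throughout we assume $\mathbb E\Delta<\infty$. Maslov's main simulations use a uniform $\Delta$.

These rules do not cover an empty book, so we start from a deep one. Initially $p=0$, and the numbers $Q^\pm(y)$ of asks and of bids within distance $y$ of the origin are finite and satisfy
$$Q^\pm(y)/y\to\infty,\qquad Q^\pm(y)=O(y^2)\qquad(y\to\infty).$$
A linearly increasing density is an example. The initial book is otherwise arbitrary.

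A prime denotes the value after one step, $\delta F=F'-F$, and $\mathbb E'$ is the expectation over that step given the past. Put $J=|p'-p|$. The distribution of price changes over $T$ steps is
$$P_T(\,\cdot\,)=\frac2T\sum_{t<T}\mathrm{Prob}(\text{step }t\text{ is a trade and }J\in\cdot\,).$$
We write $P$ for any weak limit point of $P_T$ as $T\to\infty$. We shall see that limit points exist, and the results hold for all of them.

The offsets enter through
$$K(x)=\mathbb E\min(1,\Delta^2/x^2),\qquad h(x)=\mathbb E\min(\Delta,\Delta^2/x).\tag{1}$$
Note that $xK(x)\le h(x)\to0$, and that $xh(x)$ and $x^2K(x)$ are nondecreasing.

The letters $c,C$ denote positive constants, which may depend on the law of $\Delta$. The sign $\asymp$ means equality up to such constants. The symbol $o(1)$ refers to $T\to\infty$ with everything else fixed.

## III. Random walk formulation

We count the last price as one more particle. For a function $f$ of compact support, let $N[f]=f(p)+\sum_if(a_i)+\sum_if(b_i)$. The four events change $N[f]$ by $f(p+\Delta)$, $f(p-\Delta)$, $-f(p)$ and $-f(p)$. Hence
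$$\mathbb E'\delta N[f]=\tfrac14\mathcal Df(p),\qquad \mathcal Df(z)=\mathbb E[f(z+\Delta)+f(z-\Delta)-2f(z)].\tag{2}$$
If $0\le f\le1$ and its first two derivatives are $O(1/x)$ and $O(1/x^2)$, Taylor's formula gives
$$|\mathcal Df(z)|+\mathbb E\,[f(z\pm\Delta)-f(z)]^2\le CK(x).\tag{3}$$

Let $\sigma$ be a *step*, that is, a nondecreasing function which rises from 0 to 1 within a bounded interval. The excess supply at the level $y$ is
$$R_y=\sum_i[1-\sigma(a_i-y)]-\sum_i\sigma(b_i-y)+\tfrac12-\sigma(p-y).$$
It is nondecreasing in $y$. With $z=p-y$, the four events change it by
$$1-\sigma(z+\Delta),\qquad-\sigma(z-\Delta),\qquad\sigma(z)-1,\qquad\sigma(z).\tag{4}$$
Thus $|\delta R|\le1$, $\mathbb E'(\delta R)^2\ge1/8$ and $\mathbb E'\delta R=-\frac14\mathcal D\sigma(p-y)$. The size of the price jump does not appear, which is what makes $R$ tractable.

The function $\mathcal D\sigma$ is the derivative of
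$$\Phi(z)=\int\mathbb E(\Delta-|z-u|)_+\,\sigma(du),\tag{5}$$
which is nonnegative, bounded, and vanishes at infinity.

We need two facts about the price.

*The price is confined.* Fix $\theta>0$ and put $x=\theta\sqrt T$. Take $y=0$ and a smooth step rising between $x$ and $2x$. Then $R$ starts above $Q^+(x)\gg\sqrt T$, and it is negative whenever $p\ge2x$. By (3), its accumulated drift is at most $CTK(x)=o(\sqrt T)$. Its martingale part has variance at most $T$. By Kolmogorov's inequality, the price reaches $2x$ within $T$ steps with probability $o(1)$. The same holds for $-2x$.

Letting $\theta\to0$ slowly, we find $Y=Y_T\to\infty$ with $Y=o(\sqrt T)$ such that $\max_{t\le T}|p|\le Y/2$ with probability $1-o(1)$. We call such runs confined. Note that $Q^\pm(Y)=o(T)$. We define the averages
$$\overline F=\frac1T\sum_{t<T}\mathbb EF(t),\qquad\langle F\rangle=\int_{-Y}^Y\overline{F_y}\,dy .$$

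*The price is not pinned.* For $f(z)=(\ell-|z-z_0|)_+^2/2\ell$ we have
$$\mathcal Df(z)\le-2\,\mathbb E(\Delta-|z-z_0|)_++2h(\ell).$$
Since $N[f]\ge0$, Eq. (2) gives $\overline{\mathbb E(\Delta-|p-z_0|)_+}\le h(\ell)+o(1)$. Both $\ell$ and $z_0$ are arbitrary, so the price spends a fraction $o(1)$ of the time in any bounded interval.

Now introduce the increment of the local time of $R$ at $s$,
$$L_s=\delta(R-s)_+-\mathbf 1_{\{R\ge s\}}\,\delta R.$$
It equals $|R'-s|$ if exactly one of $R,R'$ is below $s$, and it vanishes otherwise. In particular,
$$\int L_s\,ds=\tfrac12(\delta R)^2.\tag{6}$$
Let $y_s=\inf\{y:R_y\ge s\}$, and let $\hat y_s$ be this level clipped to $[-Y,Y]$. Summing the definition of $L_s$ over time and integrating over $y$, we get
$$\langle L_s\rangle=\tfrac14\,\overline{\Phi(p-\hat y_s)-\Phi(p-Y)}+\frac ZT,$$
where
$$Z=\mathbb E\int_{-Y}^Y\big[(R_y(T)-s)_+-(R_y(0)-s)_+\big]dy .$$

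To bound $Z$, write $R_y(T)-R_y(0)$ as a martingale of variance at most $T$, minus $\frac14\sum_t\mathcal D\sigma(p(t)-y)$. By convexity, the integrand of $Z$ lies between this difference multiplied by $\mathbf 1_{\{R_y(0)\ge s\}}$ and the same difference multiplied by $\mathbf 1_{\{R_y(T)\ge s\}}$. Using $\Phi\ge0$, we obtain
$$-\tfrac14\,\overline{\Phi(p-\hat y_s(0))}\le\frac ZT\le\frac{2Y}{\sqrt T}+\tfrac14\,\overline{\Phi(p-Y)} .$$
The left side is $o(1)$ because the price is not pinned. The right side is $o(1)$ because it is confined. Confinement also lets us drop the clipping. We arrive at the **sum rule**
$$\langle L_s\rangle=\tfrac14\,\overline{\Phi(p-y_s)}+o(1),\tag{7}$$
uniformly for $s$ in bounded sets.

Two steps will be especially useful. For the *sharp step* $\mathbf 1_{(0,\infty)}$ we have $\Phi(z)=\mathbb E(\Delta-|z|)_+$. For the *ramp* $\min(1,z_+/x)$, Eq. (5) gives
$$\Phi\le h(x)\ \text{ everywhere},\qquad\Phi\ge h(x)/4\ \text{ on }[0,x].\tag{8}$$

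As a first application, let
$$\Gamma(x)=2\big\langle\mathbf 1\{[y,y+x]\text{ lies between }p\text{ and }p'\}\big\rangle .$$
For the sharp step, $y_0=p$, and $L_0$ equals $1/2$ when the price passes $y$ and zero otherwise. For the ramp, a jump over $[y,y+x]$ moves $R$ between $1/2$ and $-1/2$, so again $L_0=1/2$. The sum rule gives
$$\Gamma(0)=\mathbb E\Delta+o(1),\qquad\Gamma(x)\le h(x)+o(1).\tag{9}$$

Up to $o(1)$, the difference $\Gamma(0)-\Gamma(x)$ is the mean of $\min(J,x)$ under $P_T$. Hence the family $P_T$ is tight, and
$$\mathbb E\Delta-h(x)\le\mathbb E_P\min(J,x)\le\mathbb E\Delta .$$
Letting $x\to\infty$ and subtracting, we find that for every offset law with finite mean,
$$\boxed{\ \mathbb E_PJ=\mathbb E\Delta,\qquad\mathbb E_P(J-x)_+\le h(x).\ }\tag{10}$$
This already excludes the mean-field density $x^{-2}$, whose mean is infinite.

## IV. Shape of the order book

We describe the book by
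$$A_k=\langle\mathbf 1_{\{p\le y<a_k\}}\rangle,\qquad\pi_k(u)=\overline{\mathbf 1_{\{a_k-p\le u\}}}.$$
The first is the mean distance to the $k$-th ask, cut off at the window $[-Y,Y]$. The second is the probability that this distance is at most $u$. Everything below holds equally for the bids.

Use the ramp of width $x$. If $p\le y<a_k-x$, then $|R_y|\le k$. By (6)–(8),
$$\langle\mathbf 1_{\{|R|\le k\}}\rangle\le16\int_{-k-1}^{k+1}\langle L_s\rangle\,ds\le16kh(x)+o(1).$$
Therefore
$$A_k\le x+16kh(x)+o(1).\tag{11}$$

For the converse, let $k\ge2$ and suppose that $a_{2k}-p\le x/2$. Then $R_y>k$ at $y=p$, while $R_y<0$ at $y=p-x$. So $p-y_s\in[0,x]$ for $k/2\le s\le k$, and (7) and (8) give
$$\int_{k/2}^k\langle L_s\rangle\,ds\ge\tfrac1{32}\,kh(x)\,\pi_{2k}(x/2)-o(1).$$
On the other hand, $\int_{k/2}^kL_s\,ds$ is at most $1/2$. It vanishes unless $0\le R_y\le k+1$, which requires $p-x<y<a_{2k}$. Hence
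$$kh(x)\,\pi_{2k}(x/2)\le16(x+A_{2k})+o(1).\tag{12}$$
Directly from the definitions, $A_{2k}\ge\frac x2[1-\pi_{2k}(x/2)]-o(1)$. Treating separately the cases $\pi_{2k}(x/2)\ge1/2$ and $\pi_{2k}(x/2)<1/2$, we find
$$A_{2k}\ge x/4-o(1)\qquad\text{whenever }k\ge2\text{ and }kh(x)\ge64x.\tag{13}$$

For the rest of this section assume $\mathbb E\Delta^2<\infty$, so that $h(x)\asymp1/x$ for $x\ge1$. Take $x$ proportional to $\sqrt k$ in (11) and (13), and $x=2u$ in (12). This gives
$$c\sqrt k-o(1)\le A_k\le C\sqrt k+o(1),\qquad\pi_k(u)\le\frac{Cu}{\sqrt k}+o(1).\tag{14}$$
The lower bound holds for large $k$. The last bound holds for all $k\ge1$ and $u\ge1$, being trivial when $u>\sqrt k$ or $k$ is small.

Next use the sharp step with $s=k+\frac12$. Then $y_s=a_k$. Moreover, $L_s=1$ when $a_k\le y<a_{k+1}$ and a market buy arrives, and $L_s=0$ otherwise. The sum rule becomes an identity for the mean gaps,
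$$A_{k+1}-A_k=\lambda_k+o(1),\qquad\lambda_k=\overline{\mathbb E(p+\Delta-a_k)_+}.\tag{15}$$
Since $\lambda_k$ is nonincreasing in $k$, we have $\ell k\lambda_k\ge A_{\ell k}-A_k-o(1)$. Choosing a large fixed integer $\ell$ and using (14), we get $\lambda_k\ge c/\sqrt k-o(1)$ for large $k$.

By (14) and dominated convergence, offsets larger than $B\ge1$ contribute to $\lambda_k$ at most
$$\mathbb E[\Delta\,\pi_k(\Delta);\Delta>B]\le Ck^{-1/2}\,\mathbb E[\Delta^2;\Delta>B]+o(1).$$
We fix $B$, independently of $k$, so large that this is at most half of the lower bound on $\lambda_k$. Then, for large $k$,
$$\overline{\mathrm{Prob}(a_k-p\le\Delta\le B)}\ge\frac c{\sqrt k}-o(1).\tag{16}$$
So the $k$-th ask lies at mean distance of order $\sqrt k$, but with probability of order $k^{-1/2}$ it lies within a fixed distance of the price. These rare crowded states produce the small price changes.

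## V. Distribution of small price changes

In this section we assume that $\mathbb E\Delta^2<\infty$ and that $\Delta$ has a density bounded by $C(1+u)^{-3}$. Uniform and exponential offsets qualify. Let $\varepsilon\le1$.

*Upper bound.* Apart from the first trade, a trade with $J\le\varepsilon$ means that two successively executed orders lie within $\varepsilon$ of each other. On a confined run, only $o(T)$ such pairs consist of two initial orders. Charge every other pair to whichever member was placed later. At that moment, the other member was either resting in the book or marking the current price. Each placement is charged at most twice. It therefore suffices to bound the probability that a new ask lands within $\varepsilon$ of the price or of a resting order.

Landing that close to the price or to a bid requires $\Delta\le\varepsilon$, which has probability at most $C\varepsilon$. Let $V_u$ be the number of asks within $u$ of the price. Splitting the range of $\Delta$ into unit intervals, we see that the probability of landing within $\varepsilon$ of an ask is at most
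$$C\sum_{i\ge0}(1+i)^{-3}\min(1,2\varepsilon V_{i+2}).$$
By (14),
$$\overline{\min(1,2\varepsilon V_u)}\le2\varepsilon\sum_{k\le\lceil1/2\varepsilon\rceil}\pi_k(u)\le Cu\sqrt\varepsilon+o(1).$$
The sum over $i$ converges, so $P_T(J\le\varepsilon)\le C\sqrt\varepsilon+o(1)$.

*Lower bound.* Call an ask *tight* if the next ask in the queue lies within $\varepsilon$ of it. A tight ask stays tight until it is executed, because the orders behind it cannot leave first and insertions only shorten the gap. Its execution is followed, with probability $1/4$, by a market buy with $J\le\varepsilon$. So we have to count tight asks.

Take $\varepsilon$ small and put $k=\lceil2B/\varepsilon+1\rceil$. Call a new ask *deep* if $a_k-p\le\Delta\le B$ at its placement. Let $\mathcal S$ be the set of deep asks placed during the run. By (16), $\mathbb E|\mathcal S|\ge cT\sqrt\varepsilon-o(T)$. Let $\mathcal T$ be the set of asks that are tight at some time up to $T$, and that were either placed during the run or lay initially in $[0,Y]$.

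Consider a confined run. Link each $v\in\mathcal S\setminus\mathcal T$ to all the tight asks ahead of it just after its placement. We count the links in two ways.

- At least $k$ asks lie ahead of $v$, all within distance $B$. At most $B/\varepsilon$ of them are not tight. So $v$ has at least $B/\varepsilon+1$ links.
- All the orders $v$ linked to a given $w\in\mathcal T$ lie behind $w$, within distance $B$. They stay in the book as long as $w$ does, so they are all present at one time. None is tight, so there are at most $B/\varepsilon+1$ of them.

Hence $|\mathcal S\setminus\mathcal T|\le|\mathcal T|$, and so $|\mathcal T|\ge|\mathcal S|/2$.

It remains to check that almost all of these asks are executed. At most $Q^+(Y)=o(T)$ of them are initial. The number of new asks left at time $T$ equals the number of ask placements minus the number of market buys, plus the number of initial asks executed. The difference has mean modulus $O(\sqrt T)$, and the last term is at most $Q^+(Y)$. Therefore $P_T(J\le\varepsilon)\ge c\sqrt\varepsilon-o(1)$.

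Passing to the limit, we obtain
$$\boxed{\ P(J\le\varepsilon)\asymp\varepsilon^{1/2}\qquad(\varepsilon\to0).\ }\tag{17}$$
In logarithmic bins of a sufficiently large fixed ratio, the density of price changes is thus of order $x^{-1/2}$.

## VI. Distribution of large price changes

We return to a general offset law with finite mean. Equation (10) bounds the tail from above. For a lower bound we must show that the book develops wide holes, although new orders keep falling into them. We shall prove that a fixed fraction of a suitably weighted local time of $R$ is spent with almost no orders near the level $y$.

Fix a large $x$ and put $n=1/K(x)$. All functions and intervals below are centred at $y$. Let $\sigma$ be a smooth step rising between $-x$ and $x$. For $j\ge0$ let
$$I_j=[-x_j,x_j],\qquad x_j=x(1+2^{-j/4}),$$
and choose smooth functions $w_j$ with $\mathbf 1_{I_{j+1}}\le w_j\le\mathbf 1_{I_j}$. The choices can be made so that $\sigma$, $w_j$, $\sigma w_{j+1}$ and $(1-\sigma)w_{j+1}$ all satisfy (3) with right side $K_j=C_02^{j/2}/n$. Define
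$$M_j=N[w_j],\qquad r_j=\eta n2^{-j},\qquad\Lambda=\mathbb E'L_0,\qquad\nu_j=\langle\Lambda e^{-M_j/r_j}\rangle ,$$
where $\eta$ is a small constant chosen below. Note that $\Lambda=0$ unless $|R|\le1$.

For the positive and negative parts of $R$ we have
$$\delta R_+=L_0+\mathbf 1_{\{R\ge0\}}\delta R,\qquad\delta R_-=L_0-\mathbf 1_{\{R<0\}}\delta R .$$
Therefore
$$\mathbb E'\delta R_\pm\ge\Lambda-K_j,\qquad\mathbb E'\delta|R|\le2\Lambda+K_j.\tag{18}$$

*One scale.* Fix $j$ with $r=r_j\ge2$. Put
$$M^+=N[\sigma w_{j+1}],\qquad M^-=N[(1-\sigma)w_{j+1}],$$
$$m^\pm=r(1-e^{-M^\pm/r}),\qquad v^\pm=m^\pm-R_\mp-2 .$$
Our test function is $G=e^{-U}$, with
$$U=\frac{M_j}r+\frac{|R|}\rho+\frac\kappa{r^2}\Big[(v^+)_+^2+(v^-)_+^2\Big].$$
The constants $\kappa\le1/32$ and $\rho\ge4r$ are fixed below. Let $\chi$ be the indicator of $p\in I_{j+1}$.

We first bound the drift of $(v^+)_+^2$, using $\delta(v_+^2)\le2v_+\delta v+(\delta v)^2$. By concavity and (2), $\mathbb E'\delta m^+\le K_j$. Then (18) gives $\mathbb E'\delta v^+\le-\Lambda+2K_j$. Also $v^+\le r$, and $v^+\ge m^+-3$ whenever $\Lambda>0$. For the quadratic term there are three cases.

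- If $p$ is inside $I_{j+1}$, we use $|\delta v^+|\le2$.
- If $p$ is below $I_{j+1}$, then $R\ge1/2$ and $\delta R_-=L_0\le1$. By (3), $\mathbb E'(\delta v^+)^2\le2K_j+2\Lambda$.
- If $p$ is above $I_{j+1}$, every order counted by $M^+$ is a bid, so $R+M^+\le-1/2$. Then $v^+$ is negative both before and after the step, and the quadratic term can be dropped.

The same argument applies to $v^-$ with the two sides exchanged. Hence
$$\mathbb E'\delta(v^\pm)_+^2\le-2m^\pm\Lambda+C(\Lambda+\chi+rK_j).$$
Together with (2) and (18), this gives
$$\mathbb E'\delta U\le-\frac{2\kappa(m^++m^-)}{r^2}\Lambda+\frac{C\kappa\chi}{r^2}+\frac{CK_j}r+C\Lambda\Big(\frac1\rho+\frac1{r^2}\Big).\tag{19}$$

We next bound the fluctuations of $U$ from below. The last two terms of $U$ together change by at most $1/\rho+8\kappa/r\le1/(2r)$ in one step, so $|\delta U|\le1$.

- If $p$ is inside $I_{j+1}$, either market order lowers $M_j$ by one, so $|\delta U|\ge1/(2r)$.
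- If $p$ is below $I_{j+1}$ and $R\ge3/4$, compare a market buy with a market sell. They produce the same $M_j$ and $M^\pm$, and both leave $v^-$ negative. After the buy, $v^+$ is no larger than after the sell, and $|R|$ is smaller by at least $1/2$. So the two values of $U'$ differ by at least $1/(2\rho)$.
- If $p$ is below $I_{j+1}$ and $1/2\le R<3/4$, the market buy alone gives $\Lambda\ge1/16$.

A price above $I_{j+1}$ is treated symmetrically. In all cases,
$$\mathbb E'(\delta U)^2\ge\frac\chi{16r^2}+\frac{1-16\Lambda}{32\rho^2}.\tag{20}$$

Now use $e^{-u}\ge1-u+u^2/3$ for $|u|\le1$. Choose $\kappa$ so small that the term with $\chi$ in (20) absorbs the one in (19). Choose $\rho=c_0\sqrt{r/K_j}$, with $c_0$ so small that half of the term in $1/\rho^2$ absorbs the one in $K_j/r$. Since $r_jK_j=C_0\eta2^{-j/2}$, the requirement $\rho\ge4r$ holds when $\eta$ is small. We obtain
$$\mathbb E'\delta G\ge G\left[\frac{c(m^++m^-)}{r^2}\Lambda+\frac c{\rho^2}-C\Lambda\Big(\frac1\rho+\frac1{r^2}\Big)\right].$$

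Because $0\le G\le1$, we have $\langle\delta G\rangle=o(1)$. When $\Lambda>0$, we have $G\asymp e^{-M_j/r}$. Finally, $m^++m^-\ge r(1-e^{-M_{j+1}/r})$, since $M^++M^-=M_{j+1}$. Averaging therefore gives two inequalities:
$$\big\langle\Lambda e^{-M_j/r_j}(1-e^{-M_{j+1}/r_j})\big\rangle\le\epsilon_j\nu_j+o(1),\qquad\epsilon_j=C\Big(\sqrt{r_jK_j}+\frac1{r_j}\Big),\tag{21}$$
$$\langle G\rangle\le C(\rho+\rho^2/r^2)\,\nu_j+o(1).\tag{22}$$
The constants here do not depend on $j$, $x$ or $\eta$.

*All scales.* Let $j_*$ be the last index with $r_j\ge r_*$, where $r_*$ is a large constant. Then
$$\sum_{j\le j_*}\epsilon_j\le C(\sqrt\eta+1/r_*).$$
We fix $\eta$ and $r_*$ so that this is at most $1/8$, and take $x$ so large that $\eta n\ge r_*$.

To start the iteration, note that $h(20x)\ge x/(20n)$. Applying (13) with $20x$ in place of $x$ gives $A_{2k}\ge5x-o(1)$ for some $k\le Cn$. So the levels with $p+2x<y<a_{2k}-2x$ have mean measure at least $x-o(1)$. At these levels $M_0\le2k$ and $|R|\le2k$. For $j=0$ we have $r\asymp\rho\asymp n$, so $G\ge c$ there. By (22),
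$$\nu_0\ge cx/n-o(1).$$

To continue it, put $\xi=M_{j+1}/r_j$. Then
$$e^{-M_j/r_j}-e^{-M_{j+1}/r_{j+1}}\le e^{-M_j/r_j}(1-e^{-2\xi})\le2e^{-M_j/r_j}(1-e^{-\xi}).$$
So (21) gives $\nu_{j+1}\ge(1-2\epsilon_j)\nu_j-o(1)$, and therefore $\nu_{j_*}\ge\frac34\nu_0-o(1)$.

Apply (21) once more, at $j=j_*$. It shows that states with $M_{j_*+1}>r_{j_*}$ contribute at most $\nu_{j_*}/4+o(1)$ to $\nu_{j_*}$. Put $q=\lfloor2r_*\rfloor$. As $\Lambda\le\mathbf 1_{\{|R|\le1\}}$, we conclude that
$$\big\langle\mathbf 1\{|R|\le1,\ \text{at most }q\text{ orders lie in }[y-x,y+x]\}\big\rangle\ge cxK(x)-o(1).\tag{23}$$

*From holes to jumps.* In the states counted by (23) there is no ask below $y-x$, since such an ask would force $R\ge3/2$. Likewise there is no bid above $y+x$.

If $p\le y$, then $q+1$ consecutive market buys carry the price beyond $y+x$. If $p>y$, then $q+1$ consecutive market sells carry it below $y-x$. Either sequence has probability $4^{-q-1}$. One of its jumps meets $[y-x,y+x]$ and has size at least $x_*=x/(q+1)$.

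Fix $\ell\ge1$. For a jump of size $J$, consider the levels $y$ such that the jump meets $[y-x,y+x]$ but does not cover $[y,y+\ell x]$. Their measure is at most $\min(J,\ell x)+2x$. Hence
$$cxK(x)\le\mathbb E_{P_T}[\min(J,\ell x)+2x;\ J\ge x_*]+\Gamma(\ell x)+o(1),$$
with $c$ independent of $\ell$. Let $T\to\infty$ along the subsequence defining $P$, and then let $\ell\to\infty$. By (9) the last term disappears. Renaming $x_*$ as $x$, we find that for every offset law with finite mean and all large $x$,
$$\mathbb E_P[J;\ J\ge x]\ge cxK(x).\tag{24}$$

To obtain pointwise bounds from (10) and (24), we assume that for some $\ell_0>1$ and all large $x$,
$$h(\ell_0x)\le\tfrac12h(x).\tag{25}$$
This holds when the variance is finite. It also holds when $\mathrm{Prob}(\Delta>x)\asymp x^{-\mu}$ with $\mu>1$. We have
$$h(x)=xK(x)+\mathbb E(\Delta-x)_+\le\ell_0xK(x)+h(\ell_0x),$$
so (25) implies $h(x)\le2\ell_0xK(x)$.

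By (10), $P(J>2x)\le h(x)/x\le CK(2x)$. By (10) and (24),
$$cxK(x)\le\ell x\,P(J\ge x)+h(\ell x),$$
and for $\ell$ a large fixed power of $\ell_0$ the last term is at most half of the left side. Therefore, under (25),
$$\boxed{\ P(J>x)\asymp\mathbb E\min(1,\Delta^2/x^2)\qquad(x\to\infty).\ }\tag{26}$$
In particular,
$$P(J>x)\asymp\begin{cases}x^{-\mu}&\text{if }\mathrm{Prob}(\Delta>x)\asymp x^{-\mu},\ 1<\mu<2,\\ x^{-2}\ln x&\text{if }\mathrm{Prob}(\Delta>x)\asymp x^{-2},\\ x^{-2}&\text{if }\mathbb E\Delta^2<\infty.\end{cases}$$

## VII. Conclusions

We have derived both regimes of the distribution of price changes without postulating the shape of the book. The small-change regime, which is absent from the mean-field theory [4], has density exponent $1/2$. This lies within the error bar of Maslov's value $0.6\pm0.1$. It comes from rare states in which many orders crowd next to the price.

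The tail has density exponent $1+\alpha=1+\min(\mu,2)$. For light-tailed offsets this agrees with the simulations [3,5]. For the offset exponent measured in London [8], the model gives $1+\alpha\simeq2.5$. Two values are out of reach for every offset law with finite mean. Equation (10) rules out the mean-field value $1+\alpha=2$, and Eq. (24) rules out the empirical value $1+\alpha\simeq4$.

The results have limits. They fix the exponents but not the amplitudes, and we have not shown that the limit $P$ is unique. We assumed equal rates of limit and market orders, no cancellations, and a deep initial book. Offsets with $\mu\le1$, such as those reported in [9], are not covered, because the sum rule needs a finite mean. The small-change exponent for offsets of infinite variance also remains open.
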